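\documentclass[11pt, a4paper]{article}

\usepackage{fullpage}
\usepackage{amsthm, amsmath, amssymb}
\usepackage{euscript}
\usepackage{hyperref}

\newcommand{\sH}{\EuScript{H}}
\newcommand{\sK}{\EuScript{K}}
\newcommand{\sL}{\EuScript{L}}
\newcommand{\sD}{\EuScript{D}}
\newcommand{\sN}{\EuScript{N}}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\bI}{\mathbf{I}}

\theoremstyle{plain}
\newtheorem{definition}{Definition}[section]
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{remark}[definition]{Remark}

\title{\bfseries A Short Proof of the Existence of Canonical Completions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Waghmare and Panaretos that every partially reproducing kernel on a band-like domain admits a canonical completion. We consider compact sets of completions which are closed under gluing, and show that a minimal such set consists of canonical completions. Orthogonal projections, Zorn's lemma and Baire's theorem take the place of $\Gamma$-convergence, and the kernel need not be continuous. For continuous kernels, the completion obtained is a uniform limit of canonical completions on serrated domains.
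\end{abstract}

\section{Introduction}

Let $\Omega$ be a band-like subset of $X \times X$, where $X = [0,1]$, and let $K_{\Omega}: \Omega \to \bbR$ be positive semidefinite on every square $A \times A \subset \Omega$. A \emph{completion} of $K_{\Omega}$ is a reproducing kernel $K$ on $X$ which extends it. Regard $\Omega$ as a graph on $X$. The completion is \emph{canonical} if
\begin{equation}\label{eqn:canonical}
	K(x,y) = \langle k_{x,S}, k_{y,S} \rangle \quad \mbox{ whenever } S \mbox{ separates } x \mbox{ and } y,
\end{equation}
where $k_{x,S}$ is the restriction of $K(x,\cdot)$ to $S$ and the inner product is that of the reproducing kernel Hilbert space of $K|_{S \times S}$. This says that the Gaussian process with covariance $K$ is Markov with respect to $\Omega$.

For matrices, the canonical completion is the determinant-maximizing completion of Dym and Gohberg \cite{dym} and Grone et al.\ \cite{grone}. For stationary kernels on an interval, the existence of some extension is due to Krein \cite{krein}, and extensions of maximum entropy are treated by Gabardo \cite{gabardo}. Waghmare and Panaretos constructed the canonical completion on \emph{serrated} domains, which are finite chains of squares \cite{wp22}. The main theorem of their subsequent article \cite[Section 5.7]{wp23} asserts its existence on \emph{regular} domains, which include the band. We know of no other proof of this theorem.

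In this article, we prove it by an elementary argument. The difficulty is that (\ref{eqn:canonical}) need not pass to pointwise limits: the vectors $k_{x,S}$ and $k_{y,S}$ converge only weakly, and their inner product is not controlled. We therefore do not try to show that a given limit of serrated completions is canonical. Instead, we select a suitable one among all such limits.

\subsection{Contributions}

Theorem \ref{thm:main} establishes existence for every partially reproducing kernel on a regular domain, for all separators, and with no continuity assumption. The proof in \cite{wp23} assumes continuity and draws on norm formulas for serrated domains, convex duality, and the compactness and calculus of $\Gamma$-limits. We use none of these, and no result of \cite{wp22, wp23}.

There are also two steps in that proof which we were unable to verify. Convergence of the kernels is derived from \cite[Theorem 7.8]{dalmaso}, which requires sublevel sets contained in a compact set, whereas the estimate given shows only that they are bounded in a Hilbert space. Moreover, the passage from dyadic separators to all separators is made by continuity, and this is not valid for continuous completions in general (Remark \ref{rmk:dense}).

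The theorem of \cite{wp23} has a supplement: the completion is the limit of the canonical completions on an increasing sequence of serrated domains $\Omega_{j}$, and the associated norms $\Gamma$-converge. We prove this in Theorem \ref{thm:approx} for continuous data, the setting of the original proof, with two qualifications. First, $\cup_{j}\Omega_{j}$ contains the interior of $\Omega$. The equality $\cup_{j}\Omega_{j} = \Omega$ stated in \cite{wp23} is impossible (Remark \ref{rmk:union}). Second, the statement in \cite{wp23} does not name the space in which the $\Gamma$-limit is taken, and we take it in $L^{2}[0,1]$. We do not prove it in the norm of the Hilbert space of the first approximant, where the original proof is set. Finally, we give a direct proof of the stationary counterpart, the existence of canonical extensions of positive-definite functions.

\subsection{Connections to other Problems}

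Extracting a Markov process from compact families closed under concatenation is an idea of Kellerer \cite{kellerer} and, in a different form, of Krylov \cite{krylov}. Boubel and Juillet \cite{boubel} apply Kellerer's theorem to processes made Markov at finitely many times, and Ley \cite{ley} does so for Gaussian processes with values in $\bbR^{d}$; see also Pitcho \cite{pitcho}. Kellerer's theorem needs concatenation to be jointly continuous, while ours is only separately continuous. To compensate, we borrow two devices from fixed point theory: the minimal closed subsemigroup in the idempotent lemma of Ellis \cite{ellis}, and the category argument of Namioka and Asplund \cite{namioka}. Gluing and the approximation by serrated domains come from \cite{wp22, wp23}.

\subsection{Organization of the Article}

Section \ref{sec:prelim} fixes the notation. Section \ref{sec:serrated} describes gluing and the limits of serrated completions. The main theorem is proved in Section \ref{sec:regular}, and Section \ref{sec:pd} deals with positive-definite functions.

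\section{Preliminaries and Notation}\label{sec:prelim}

\subsection{Reproducing Kernels}

By a reproducing kernel on $X$ we mean a symmetric positive semidefinite function $K: X \times X \to \bbR$. Its Hilbert space is $\sH(K)$, with generators $k_{x} = K(x,\cdot)$; see \cite{paulsen}. For $A \subset X$, let $\sH_{A}$ be the closed span of $\{k_{z}: z \in A\}$ and $\Pi_{A}$ the orthogonal projection onto it. Restriction to $A$ maps $\sH_{A}$ isometrically onto $\sH(K|_{A \times A})$ and sends $\Pi_{A}k_{x}$ to $k_{x,A}$. Thus $\langle k_{x,A}, k_{y,A} \rangle = \langle \Pi_{A}k_{x}, k_{y} \rangle$. Maximizing $\|f\|^{2} - \|f-g\|^{2}$ over $g \in \sH_{A}$ gives
\begin{equation}\label{eqn:sup}
	\|\Pi_{A}f\|^{2} = \sup \Big[ 2\sum_{i} \alpha_{i}f(z_{i}) - \sum_{i,j} \alpha_{i}\alpha_{j}K(z_{i},z_{j}) \Big],
\end{equation}
the supremum being over finitely many $z_{i} \in A$ and $\alpha_{i} \in \bbR$. For $A = X$ and an arbitrary function $f$, it is finite exactly when $f \in \sH(K)$.

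We write $p_{A}(K,x) = \|\Pi_{A}k_{x}\|$. This quantity increases with $A$ and depends only on the restriction of $K$ to $A \cup \{x\}$. Sets of kernels carry the topology of pointwise convergence. By (\ref{eqn:sup}), if a net $K_{\nu}$ converges to $K$ and each point of $A$ eventually lies in $A_{\nu}$, then
\begin{equation}\label{eqn:lsc}
	p_{A}(K,x) \leq \liminf_{\nu} p_{A_{\nu}}(K_{\nu},x).
\end{equation}

\subsection{Domains and Completions}

\begin{definition}[Regular Domain]
	Let $0 < t_{0} < 1$, and let $b$ be strictly increasing on $[0,t_{0}]$ with $b(t) > t$ and $b(t_{0}) = 1$. With $I_{t} = [t,b(t)]$, the union $\Omega$ of the squares $I_{t} \times I_{t}$, $0 \leq t \leq t_{0}$, is called a \emph{regular domain} on $X = [0,1]$.
\end{definition}

We put $b(t) = 1$ for $t > t_{0}$, so that $I_{t}$ is defined for all $t \in X$. Points $x \leq y$ are then \emph{adjacent}, meaning $(x,y) \in \Omega$, exactly when $y \leq b(x)$. A set $S$ \emph{separates} $x, y \notin S$ if every finite path of adjacent points from $x$ to $y$ meets $S$. Throughout, $K_{\Omega}$ is a \emph{partially reproducing kernel}: its restriction to every square $A \times A \subset \Omega$ is a reproducing kernel. For $t \in X$, let
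\begin{gather*}
	A_{t} = [0,b(t)], \qquad B_{t} = (t,1], \qquad S_{t} = A_{t} \cap B_{t} = (t,b(t)], \\
	R_{t} = \{z \geq t: z \leq b(s) \mbox{ for some } s < t\}.
\end{gather*}
Both $S_{t}$ and $R_{t}$ lie in $I_{t}$. For continuous $b$ and $0 < t \leq t_{0}$, the set $R_{t}$ is just $[t,b(t))$.

\section{Gluing and Serrated Domains}\label{sec:serrated}

\subsection{Gluing Two Kernels}

Let $S = A \cap B$. We say that a reproducing kernel $K$ on $A \cup B$ \emph{splits along} $(A,B)$ if $\sH_{A} \ominus \sH_{S}$ is orthogonal to $\sH_{B} \ominus \sH_{S}$. Equivalently, $\Pi_{B}k_{x} = \Pi_{S}k_{x}$ for $x \in A$, or again, $K(x,y) = \langle k_{x,S}, k_{y,S} \rangle$ for $x \in A$ and $y \in B$.

\begin{lemma}[Gluing]\label{lem:glue}
	Let $S = A \cap B$.
	\begin{enumerate}
		\item Two reproducing kernels on $A$ and $B$ which agree on $S \times S$ have a unique common extension to $A \cup B$ which splits along $(A,B)$.
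		\item If $K$ splits along $(A,B)$ and $S \subset U \subset A \cup B$, then for $x \in A$ and $y \in B$,
		\begin{equation*}
			\Pi_{U}k_{x} = \Pi_{U \cap A}k_{x} \quad \mbox{ and } \quad K(x,y) = \langle k_{x,U}, k_{y,U} \rangle.
		\end{equation*}
	\end{enumerate}
\end{lemma}
\begin{proof}
	For (1), identify the two copies of $\sH_{S}$ and take inner products of the generators in $(\sH_{A} \ominus \sH_{S}) \oplus \sH_{S} \oplus (\sH_{B} \ominus \sH_{S})$. The formula for $K(x,y)$ gives uniqueness. For (2), we have $\sH_{U} = \sH_{U \cap A} \oplus (\sH_{U \cap B} \ominus \sH_{S})$, and the last summand is orthogonal to $\sH_{A}$. This proves the first identity. In particular $\Pi_{U}k_{x} \in \sH_{A}$, so $\langle \Pi_{U}k_{x}, k_{y} \rangle = \langle \Pi_{U}k_{x}, \Pi_{S}k_{y} \rangle = \langle k_{x}, \Pi_{S}k_{y} \rangle = K(x,y)$.
\end{proof}

Let $\sK$ be the set of reproducing kernels on $X$ with $K(x,x) \leq K_{\Omega}(x,x)$ for all $x$. It is compact by Tychonoff's theorem. If $K, L \in \sK$ agree with $K_{\Omega}$ on $I_{t} \times I_{t}$, we define
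\begin{equation*}
	K \ast_{t} L = \mbox{the kernel obtained by gluing } K|_{A_{t} \times A_{t}} \mbox{ to } L|_{B_{t} \times B_{t}}.
\end{equation*}
For such kernels and $S \subset I_{t}$, the functions $k_{x,S}$ with $x$ fixed form a bounded subset of one Hilbert space, $\sH(K_{\Omega}|_{S \times S})$, and on bounded subsets pointwise convergence is weak convergence. Hence $K \ast_{t} L$ \emph{is continuous in $K$ and in $L$ separately}. We call a set of completions \emph{stable} if it is nonempty, compact, and closed under $\ast_{t}$ for every $t \in X$.

\subsection{Limits of Serrated Completions}

For $\pi = \{t_{1} < \dots < t_{n}\} \subset X$, glue the restrictions of $K_{\Omega}$ to $I_{t_{1}}, \dots, I_{t_{n}}$ one after another. The overlaps are $O_{i} = I_{t_{i}} \cap I_{t_{i+1}}$. Set $k_{x} = 0$ at any point not covered, and call the result $K^{\pi} \in \sK$. When the intervals cover $X$, this is the kernel constructed in \cite{wp22, wp23} as the canonical completion on the serrated domain $\Omega_{\pi} = \cup_{t \in \pi} (I_{t} \times I_{t})$. Define
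\begin{equation*}
	\sL_{\pi} = \overline{\{K^{\rho}: \rho \supset \pi \mbox{ finite}\}} \quad \mbox{ and } \quad \sL = \bigcap_{\pi} \sL_{\pi}.
\end{equation*}

\begin{lemma}\label{lem:limits}
	$\sL$ is a stable set of completions of $K_{\Omega}$. Moreover, every $K \in \sL$ satisfies
	\begin{equation}\label{eqn:edge}
		\Pi_{I_{t}}k_{x} = \Pi_{R_{t}}k_{x} \quad \mbox{ for } x < t.
	\end{equation}
\end{lemma}
\begin{proof}
	The compact sets $\sL_{\pi}$ decrease as $\pi$ grows, so $\sL$ is nonempty. Members of $\sL_{\pi}$ agree with $K_{\Omega}$ on $\Omega_{\pi}$, so those of $\sL$ are completions.

	We first note that $K^{\pi}$ splits along $(\cup_{j \leq i} I_{t_{j}}, \cup_{j > i} I_{t_{j}})$, two sets which meet in $O_{i}$. Indeed, for $x$ in the first, $k_{x} - \Pi_{O_{i}}k_{x}$ is orthogonal to $\sH_{O_{i}}$. If it is orthogonal to $\sH_{O_{j}}$ for some $j \geq i$, then by construction it is orthogonal to $\sH_{I_{t_{j+1}}}$, which contains $\sH_{O_{j+1}}$. The claim follows by induction. As $O_{i} \subset S_{t_{i}} \cap R_{t_{i+1}}$, Lemma \ref{lem:glue}(2) has two consequences.

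	First, if $x < t$ both belong to $\pi$, then $K^{\pi}(x,y) = \langle k_{x,R_{t}}, k_{y,R_{t}} \rangle$ for $y \in I_{t}$. The vector $k_{y,R_{t}}$ is prescribed by $K_{\Omega}$, so this identity passes to limits, which gives (\ref{eqn:edge}).

	Second, $K^{\pi}$ splits along $(A_{t},B_{t})$ for $t \in \pi$. Its restriction to $A_{t}$ is determined by $\pi \cap [0,t]$, and its restriction to $B_{t}$ by $\pi \cap [t,1]$. Therefore, for $t \in \rho \cap \sigma$,
	\begin{equation*}
		K^{\rho} \ast_{t} K^{\sigma} = K^{(\rho \cap [0,t]) \cup (\sigma \cap [t,1])}.
	\end{equation*}
	Taking limits in one factor and then in the other shows that $\sL_{\pi}$ is closed under $\ast_{t}$ whenever $t \in \pi$. Hence so is $\sL$.
\end{proof}

\section{Canonical Completion for Regular Domains}\label{sec:regular}

\begin{theorem}[Existence of Canonical Completion]\label{thm:main}
	Every partially reproducing kernel $K_{\Omega}$ on a regular domain admits a canonical completion $K_{\star}$, and one can take $K_{\star} \in \sL$.
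\end{theorem}

\subsection{Separators and Defects}

We begin by reducing (\ref{eqn:canonical}) to a one-parameter family of conditions.

\begin{lemma}\label{lem:separators}
	If $K \in \sL$ splits along $(A_{t},B_{t})$ for every $t \in X$, then $K$ is canonical.
\end{lemma}
\begin{proof}
	For $z < t$, Lemma \ref{lem:glue}(2) and (\ref{eqn:edge}) give $\Pi_{[t,1]}k_{z} = \Pi_{I_{t}}k_{z} = \Pi_{R_{t}}k_{z}$. So $K$ also splits along $([0,t) \cup R_{t}, [t,1])$.

	Let $S$ separate $x < y$, let $C$ be the connected component of $x$ in the graph $X \setminus S$, and put $t = \sup C$. An edge which passes over $y$ has its left end adjacent to $y$, so $C \subset [0,y)$. Every point outside $C$ which is adjacent to a point of $C$ lies in $S$. Thus either $t \in C$, in which case $x \leq t < y$ and $S_{t} \subset S$, or $t \notin C$, in which case $x < t \leq y$ and $R_{t} \subset S$. In both cases, Lemma \ref{lem:glue}(2) with $U = S$ gives (\ref{eqn:canonical}).
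\end{proof}

The failure of a completion $K$ to split at $t$ is measured by the \emph{defect}
\begin{equation*}
	d_{t}(K,x) = \|(\Pi_{B_{t}} - \Pi_{S_{t}})k_{x}\| \quad \mbox{ for } x \in A_{t},
\end{equation*}
which we set to $0$ for $x \notin A_{t}$. It vanishes for $x > t$, and for $x \leq t$ we have
\begin{equation*}
	d_{t}(K,x)^{2} = p_{B_{t}}(K,x)^{2} - p_{S_{t}}(K,x)^{2}.
\end{equation*}
Our goal is to make all defects vanish. Gluing at $q$ removes the defect at $q$ and does not increase earlier ones.

\begin{lemma}\label{lem:defect}
	Let $K, L \in \sL$ and $M = K \ast_{q} L$. Then $d_{q}(M,x) = 0$ for all $x$, and
	\begin{enumerate}
		\item $d_{t}(M,x) \leq d_{t}(K,x)$ for $t \leq q$ and all $x$,
		\item $d_{t}(M,x) = d_{t}(L,x)$ for $t \geq q$ and $x > q$.
	\end{enumerate}
\end{lemma}
\begin{proof}
	The first assertion and (2) hold by the definition of $M$. For $x \leq t \leq q$, we have $p_{S_{t}}(M,x) = p_{S_{t}}(K,x)$, while Lemma \ref{lem:glue}(2) gives $p_{B_{t}}(M,x) = p_{B_{t} \cap A_{q}}(K,x) \leq p_{B_{t}}(K,x)$.
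\end{proof}

\subsection{Existence of Canonical Completion}

\begin{proof}[Proof of Theorem \ref{thm:main}]
	The intersection of a chain of stable sets is stable. By Zorn's lemma, $\sL$ contains a minimal stable set $Z$. We shall show that all defects vanish on $Z$. For finite $E \subset X$ and $\epsilon > 0$, let
	\begin{equation*}
		G(E,\epsilon) = \{K \in Z: d_{t}(K,x) \leq \epsilon \mbox{ for all } t \in X \mbox{ and } x \in E\}.
	\end{equation*}

	\medskip\noindent\emph{Step 1: $G(E,\epsilon)$ is nonempty.}
	Call $t$ \emph{bad} for $K \in Z$ if $d_{t}(K,x) \geq \epsilon$ for some $x \in E$. If $t_{n} \downarrow t$ and $d_{t_{n}}(K,x) \geq \epsilon$, then $x \leq t$ and $p_{B_{t}}(K,x) \geq p_{B_{t_{n}}}(K,x)$, while $p_{S_{t}}(K,x) \leq \liminf_{n} p_{S_{t_{n}}}(K,x)$ by (\ref{eqn:lsc}). Hence $d_{t}(K,x) \geq \epsilon$. So if $K$ has a bad time, it has a first one, say $t$.

	Replace $K$ by $K' = K \ast_{t} K \in Z$, which has no bad time in $[0,t]$ by Lemma \ref{lem:defect}. The quantity $V(K,t) = \sum_{x \in E} p_{B_{t}}(K,x)^{2}$ is nonnegative and nonincreasing in $t$, and
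	\begin{equation*}
		V(K',t) = V(K,t) - \sum_{x \in E} d_{t}(K,x)^{2} \leq V(K,t) - \epsilon^{2}.
	\end{equation*}
	Each replacement thus lowers the value of $V$ at the first bad time by at least $\epsilon^{2}$. After finitely many replacements no bad time is left.

	\medskip\noindent\emph{Step 2: $G(E,\epsilon)$ is dense in $Z$.}
	The intersection $Z'$ of the closures of all the sets $G(E,\epsilon)$ is nonempty, by Step 1 and compactness. By minimality, it suffices to show that $Z'$ is closed under each $\ast_{q}$.

	Fix $K \in G(E,\epsilon)$. We claim that $K \ast_{q} G(E',\epsilon') \subset G(E,\epsilon)$ for some $E'$ and $\epsilon'$. For each $x \in E$ with $x \leq q$, choose a finite sum $\sum_{z} \alpha_{z}k_{z}$, with $z \in S_{q}$, within $\epsilon/2$ of $\Pi_{S_{q}}k_{x}$. This distance involves only the restriction of $K$ to $A_{q}$, so it is the same for $M = K \ast_{q} L$, whatever $L \in Z$ is. In $\sH(M)$ we have $\Pi_{B_{q}}k_{x} = \Pi_{S_{q}}k_{x}$. For $t \geq q$, apply the projection $\Pi_{B_{t}} - \Pi_{S_{t}}$, whose range lies in $\sH_{B_{q}}$, to obtain
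	\begin{equation*}
		d_{t}(M,x) \leq \frac{\epsilon}{2} + \sum_{z} |\alpha_{z}|\, d_{t}(L,z).
	\end{equation*}
	Lemma \ref{lem:defect} covers the cases $t \leq q$ and $x > q$. The claim follows on taking $E'$ to consist of $E$ and the chosen points $z$, and $\epsilon'$ small.

	Now let $L \in Z'$. By the claim and continuity in $L$, we have $K \ast_{q} L \in \overline{G(E,\epsilon)}$ for every $K \in G(E,\epsilon)$. By continuity in $K$, the same holds for every $K \in Z'$. As $E$ and $\epsilon$ are arbitrary, $Z' \ast_{q} Z' \subset Z'$.

	\medskip\noindent\emph{Step 3: for each $x$, some $K \in Z$ has $d_{t}(K,x) = 0$ for all $t$.}
	The map $(K,t) \mapsto p_{S_{t}}(K,x)$ is lower semicontinuous on $Z \times [x,1]$. When $t_{\nu} \to t$ with $t_{\nu} \geq t$, this is (\ref{eqn:lsc}) with $A = S_{t}$. When $t_{\nu} < t$, it is (\ref{eqn:lsc}) with $A = R_{t}$, since $p_{S_{t}}(K,x) \leq p_{R_{t}}(K,x)$ by (\ref{eqn:edge}). By compactness of $[x,q]$, the functions
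	\begin{equation*}
		m_{q}(K) = \min_{x \leq t \leq q} p_{S_{t}}(K,x), \qquad q \in [x,1],
	\end{equation*}
	are lower semicontinuous on $Z$. The discontinuities of $m_{q}$ lie on the boundaries of the closed sets $\{m_{q} \leq c\}$ with $c$ rational, and these boundaries are nowhere dense. By Baire's theorem, there is $K \in Z$ at which $m_{q}$ is continuous for every rational $q \in [x,1]$.

	For $L \in G(\{x\},\epsilon)$ and $x \leq t \leq q$, we have $p_{B_{q}}(L,x) \leq p_{B_{t}}(L,x) \leq p_{S_{t}}(L,x) + \epsilon$. That is, $p_{B_{q}}(L,x) \leq m_{q}(L) + \epsilon$. Let $L \to K$, as Step 2 permits, use (\ref{eqn:lsc}) on the left, and then let $\epsilon \to 0$. We get
	\begin{equation*}
		p_{B_{q}}(K,x) \leq m_{q}(K) \leq p_{S_{t}}(K,x) \quad \mbox{ for } x \leq t \leq q \mbox{ and } q \mbox{ rational}.
	\end{equation*}
	Letting $q \downarrow t$ gives $p_{B_{t}}(K,x) \leq p_{S_{t}}(K,x)$, so $d_{t}(K,x) = 0$.

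	\medskip\noindent\emph{Step 4: the same holds for every member of $Z$.}
	With $x$ and $K$ as in Step 3, let
	\begin{equation*}
		Z_{x} = \{L \in Z: L(x,\cdot) = K(x,\cdot) \mbox{ on } [x,1], \mbox{ and } d_{t}(L,x) = 0 \mbox{ for all } t\}.
	\end{equation*}
	This set contains $K$. Given the first condition, the second reads $p_{B_{t}}(L,x) \leq p_{S_{t}}(K,x)$ for $t \geq x$, so $Z_{x}$ is closed by (\ref{eqn:lsc}). Let $L, L' \in Z_{x}$ and $M = L \ast_{q} L'$. Then $M$ agrees with $L'$ on the square of $B_{q} \cup \{x\}$. This is clear if $x > q$. If $x \leq q$, it holds because $L$ and $L'$ have the same $k_{x,S_{q}}$ and $d_{q}(L',x) = 0$. As $M$ agrees with $L$ on $A_{q} \times A_{q}$, it satisfies the first condition. Its defects at $x$ vanish for $t \geq q$ because those of $L'$ do, and for $t \leq q$ by Lemma \ref{lem:defect}(1). Thus $Z_{x}$ is stable, and $Z_{x} = Z$ by minimality.

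	Since $x$ is arbitrary, every $K_{\star} \in Z$ splits along every $(A_{t},B_{t})$, and is canonical by Lemma \ref{lem:separators}.
\end{proof}

\begin{remark}\label{rmk:dense}
	It would not be enough to treat a dense set of times, even for continuous kernels. Let $0 < c < t_{0}$, $\varphi(x) = \operatorname{dist}(x,I_{c})$ and $K(x,y) = \varphi(x)\varphi(y)$. Then \emph{(\ref{eqn:canonical})} holds for $S = I_{t}$ whenever $t \in [0,t_{0}] \setminus \{c\}$, but it fails for $S = I_{c}$, $x = 0$ and $y = 1$.
\end{remark}

\subsection{Approximation by Serrated Domains}

Since $K_{\star} \in \sL$, it is always a pointwise limit of a net of the kernels $K^{\pi}$. For continuous data, a sequence suffices. We regard the norms $\|\cdot\|_{j}$ and $\|\cdot\|_{\star}$ below as functionals on $L^{2}[0,1]$, infinite outside their Hilbert spaces. Their $\Gamma$-convergence means that $\|f\|_{\star} \leq \liminf_{j} \|f_{j}\|_{j}$ whenever $f_{j} \to f$, and that every $f$ is the limit of some $f_{j}$ with $\|f_{j}\|_{j} \to \|f\|_{\star}$.

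\begin{theorem}[Approximation]\label{thm:approx}
	Suppose that $K_{\Omega}$ is continuous and that $\inf_{t \leq t_{0}} [b(t) - t] > 0$, as is the case when $b$ is continuous. There is an increasing sequence of serrated domains $\Omega_{j} \subset \Omega$, whose union contains the interior of $\Omega$, such that their canonical completions $K_{j}$ converge uniformly to $K_{\star}$ and the norms $\|\cdot\|_{j}$ of $\sH(K_{j})$ $\Gamma$-converge in $L^{2}[0,1]$ to the norm $\|\cdot\|_{\star}$ of $\sH(K_{\star})$.
\end{theorem}
\begin{proof}
	Let $2\eta$ be the infimum, and let $\pi_{0}$ be a partition of $[0,t_{0}]$ of mesh at most $\eta$. Any two points with $|x - x'| \leq \eta$ lie in a common $I_{t}$ with $t \in \pi_{0}$. For them,
	\begin{equation*}
		\|k_{x} - k_{x'}\|^{2} = K_{\Omega}(x,x) - 2K_{\Omega}(x,x') + K_{\Omega}(x',x') \quad \mbox{ for every } K \in \sL_{\pi_{0}}.
	\end{equation*}
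	So the kernels in $\sL_{\pi_{0}}$, and the functions in the unit balls of their Hilbert spaces, are uniformly bounded and equicontinuous. In particular, pointwise convergence in $\sL_{\pi_{0}}$ is uniform. We may therefore choose $\pi_{j}$, containing $\pi_{j-1}$ and the first $j$ rationals of $X$, such that $K_{j} = K^{\pi_{j}}$ is uniformly within $1/j$ of $K_{\star}$. Put $\Omega_{j} = \Omega_{\pi_{j}}$. Every interior point of $\Omega$ lies in $I_{t} \times I_{t}$ for some rational $t$, and hence in some $\Omega_{j}$.

	If $f_{j} \to f$ in $L^{2}$ and $\|f_{j}\|_{j} \leq c$ along a subsequence, then that subsequence converges uniformly by equicontinuity, and (\ref{eqn:sup}) gives $\|f\|_{\star} \leq c$. Conversely, if $f = \sum_{i} \alpha_{i}K_{\star}(x_{i},\cdot)$, then $f_{j} = \sum_{i} \alpha_{i}K_{j}(x_{i},\cdot)$ converges uniformly to $f$, and $\|f_{j}\|_{j} \to \|f\|_{\star}$. Such $f$ are dense in $\sH(K_{\star})$, so a diagonal argument handles all of $\sH(K_{\star})$. Outside $\sH(K_{\star})$, the constant sequence will do, by the first inequality.
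\end{proof}

\begin{remark}\label{rmk:union}
	A square $A \times A \subset \Omega$ contains at most one of the points $(t,b(t))$, $0 \leq t \leq t_{0}$, because $b$ is strictly increasing. Hence no countable union of serrated subdomains equals $\Omega$.
\end{remark}

\section{Canonical Extensions of Positive-Definite Functions}\label{sec:pd}

In the stationary case, one wants a canonical completion which is itself stationary. This is deduced in \cite[Section 6]{wp23} from the construction for regular domains, and the result is then described by a semigroup whose generator extends the operator $\partial$ below. One can go in the opposite direction, using the classical method of dissipative extensions \cite{phillips}. We need the Lumer--Phillips theorem \cite{lumer}: if $D$ is densely defined on a Hilbert space, $\langle Df,f \rangle \leq 0$ on its domain, and $\bI - D$ has dense range, then the closure of $D$ generates a strongly continuous semigroup of contractions.

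\begin{theorem}[Canonical Extension]
	Every continuous positive-definite function $F: [-a,a] \to \bbR$ has a continuous positive-definite extension $F_{\star}$ to $\bbR$ such that the kernel $F_{\star}(x-y)$ satisfies \emph{(\ref{eqn:canonical})} for the band $|x-y| \leq a$, and also for the band $|x-y| < a$.
\end{theorem}
\begin{proof}
	Let $\sH$ be the Hilbert space of the kernel $F(u-v)$ on $[0,a]$. The vectors $k(\alpha) = \int \alpha(u)k_{u}\,du$ with $\alpha \in C_{c}^{\infty}(0,a)$ form a dense subspace $\sD$. Stationarity gives $\langle k(\alpha'), k(\beta) \rangle = -\langle k(\alpha), k(\beta') \rangle$, so $\partial k(\alpha) = k(\alpha')$ defines a skew-symmetric operator on $\sD$. Let $\sN$ be the orthogonal complement of $(\bI - \partial)\sD$. Then $\sD \cap \sN = \{0\}$, and we set $D(f+g) = \partial f - g$ for $f \in \sD$ and $g \in \sN$. Since $\langle \partial f, g \rangle = \langle f, g \rangle$,
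	\begin{equation*}
		\langle D(f+g), f+g \rangle = -\|g\|^{2} \quad \mbox{ and } \quad (\bI - D)(f+g) = (\bI - \partial)f + 2g.
	\end{equation*}
	So the closure of $D$ generates a contraction semigroup $\Phi_{t}$. If $\alpha$ is supported in $(t,a)$, the curve $s \mapsto k(\alpha(\cdot + s))$ solves $f' = Df$ on $[0,t]$. It follows that $\Phi_{t}k_{u} = k_{u-t}$ for $0 \leq t \leq u \leq a$. As $\Phi_{u}$ is a contraction and $\|k_{u}\| = \|k_{0}\|$, we also have $\Phi_{u}^{\ast}k_{0} = k_{u}$. Thus $F_{\star}(t) = \langle \Phi_{|t|}k_{0}, k_{0} \rangle$ extends $F$.

	Given $t_{1} < \dots < t_{n}$ and $c_{j} \in \bbR$, put $v_{1} = c_{1}k_{0}$ and $v_{j+1} = \Phi_{t_{j+1}-t_{j}}v_{j} + c_{j+1}k_{0}$. Expanding $\|v_{j+1}\|^{2}$ and using contractivity at each step gives $0 \leq \|v_{n}\|^{2} \leq \sum_{i,j} c_{i}c_{j}F_{\star}(t_{i}-t_{j})$. So $F_{\star}$ is positive-definite.

	For $x \leq 0$ and $y \geq a$, the restrictions of $F_{\star}(\cdot - x)$ and $F_{\star}(\cdot - y)$ to $[0,a]$ are $\Phi_{-x}k_{0}$ and $\Phi_{y}^{\ast}k_{0}$, and their inner product is $F_{\star}(y-x)$. By translation, the kernel splits along $((-\infty,t+a],[t,\infty))$ for every $t$. As in Lemma \ref{lem:separators}, a separator $S$ of $x < y$ in either band contains $(t,t+a)$ for some $t \in [x,y]$. By continuity, adding the two endpoints to $S$ does not change $\sH_{S}$, and Lemma \ref{lem:glue}(2) gives (\ref{eqn:canonical}).
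\end{proof}

A continuous positive-definite function on $(-a,a)$ is uniformly continuous and so extends to $[-a,a]$. The theorem therefore covers open intervals as well.

\end{document}
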